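\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cx}{c_{\times}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Non-squeezing without the leaf condition]{A coisotropic Hofer-Zehnder capacity and non-squeezing without the leaf condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Hofer-Zehnder capacity relative to a coisotropic submanifold which is monotone under all relative symplectic embeddings, including those that send distinct leaves into one leaf, and which agrees with the capacity of Lisi and Rieser on convex domains. It follows that their non-squeezing theorem holds with no hypothesis on the leaves and, with the optimal constant, for every bounded convex domain in place of the ball. We also determine how far the leaves themselves can be squeezed.
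\end{abstract}

\maketitle

\section{Introduction}

A symplectic capacity records a rigidity phenomenon as a number which cannot decrease under symplectic embeddings. The basic examples are the Gromov width \cite{Gr} and the Hofer-Zehnder capacity \cite{HZ}. Barraud and Cornea \cite{BC} defined a width relative to a Lagrangian submanifold, and Lisi and Rieser \cite{LR} constructed a Hofer-Zehnder capacity $c$ relative to a coisotropic submanifold of any codimension, from which they deduced a relative non-squeezing theorem for balls.

Jin and Lu \cite{JL1} have since identified $c$, on a convex domain, with the least action of a leafwise chord on the boundary, and they have built an Ekeland-Hofer analogue \cite{JL2}. In the Lagrangian case, energy-capacity inequalities for $c$ and its variants appear in \cite{HLS,BM,LR2}. Outside the Lagrangian case, the theory has a basic restriction: $c$ obstructs only those embeddings which send distinct characteristic leaves to distinct leaves. The need for this hypothesis was noticed by Ono and Sugimoto, see \cite[Remark 2.5]{LR}.

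In this paper we remove the hypothesis. We define a capacity $\cx$ which makes no reference to the leaves, is monotone under every relative embedding, and has the same value as $c$ on all bounded convex domains. It measures the largest slow Hamiltonian which can be carried across the coisotropic submanifold.

This idea comes from the symplectic camel theorem \cite{EG,Vi,MT}. Coisotropic camel theorems, which concern the reductions of Hamiltonian images of coisotropic submanifolds, are due to Bustillo \cite{Bu} and Opshtein \cite{Op}. A Gromov width for families of balls was studied by Bro\'ci\'c and Cant \cite{BrC}.

\begin{defn}
Fix $0\le k<n$ and put $d=n-k$. On $\R^{2n}$ we use coordinates $z_j=(x_j,y_j)$, with $J(x,y)=(-y,x)$, $\omega_0=\langle J\cdot,\cdot\rangle$ and $X_H=J\nabla H$. The flow of $X_H$ is $\phi_H^t$.
\begin{enumerate}
\item $\R^{n,k}=\{y_{k+1}=\dots=y_n=0\}$, and $U^{n,k}=U\cap\R^{n,k}$ for $U\subset\R^{2n}$.
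\item $V_0$ is the span of the $x_{k+1},\dots,x_n$ axes, so that the leaves of $\R^{n,k}$ are translates of $V_0$. The orthogonal complement of $\R^{n,k}$ is $W_0=JV_0$, and $\B$ is the closed unit ball of $W_0$.
\item $W(R)=\{x_n^2+y_n^2<R^2\}\cup\{y_n<0\}$.
\item $B(a,1)$ is the open unit ball with center $a$, and $B(1)=B(0,1)$.
\end{enumerate}
\end{defn}

\begin{defn}
Throughout, $(M,N,\omega)$ denotes a $2n$-dimensional symplectic manifold without boundary, together with a coisotropic submanifold $N$ of codimension $d$ which is closed as a subset. A \emph{relative embedding} of $(M_0,N_0,\omega)$ into $(M_1,N_1,\omega')$ is a symplectic embedding $\psi$ with $\psi^{-1}(N_1)=N_0$. It satisfies the \emph{leaf condition} if it sends distinct leaves of $N_0$ into distinct leaves of $N_1$. An open set $U\subset\R^{2n}$ always stands for the triple $(U,U^{n,k},\omega_0)$.
\end{defn}

We recall the capacity of Lisi and Rieser, with their Hamiltonians shifted by a constant.

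\begin{defn}\label{def:c}
Let $\sim$ be an equivalence relation on $N$ whose classes are unions of leaves. Consider smooth functions $H\colon M\to[-m,0]$ which equal $-m$ near some point of $N$, and whose support is compact and does not contain $N$. Such an $H$ is \emph{admissible} if
\[
\inf\{t>0 \mid x(t)\in N,\ x(t)\sim x(0)\}>1
\]
for each non-constant trajectory $x$ starting on $N$. The supremum of $m$ over admissible $H$ is $c(M,N,\omega,\sim)$. For open $U\subset\R^{2n}$, we write $c(U)$ when the relation is $z-z'\in V_0$. This is the leaf relation of $U^{n,k}$ if $U$ is convex or $U=W(R)$.
\end{defn}

The main theorem of \cite{LR} states that $c$ is conformal, that $c(B(1))=c(W(1))=\pi/2$, and that $c$ is monotone under those relative embeddings for which $\psi(z)\sim\psi(z')$ implies $z\sim z'$. One could make this last requirement empty by declaring all points of $N$ equivalent. For $k\ge1$, however, the resulting invariant vanishes on every open subset of $\R^{2n}$ (Proposition \ref{prop:trivial}). We therefore use a different class of Hamiltonians.

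\begin{defn}\label{def:crossing}
A \emph{crossing family of depth $m>0$} in $(M,N,\omega)$ consists of a compactly supported smooth function $H\colon\B\times M\to[-m,0]$, written $H_s=H(s,\cdot)$, and a smooth map $p\colon\B\to M$, such that
\begin{enumerate}
\item $H=-m$ near the graph of $p$;
\item no $H_s$ has a non-constant periodic orbit of period at most $1$;
\item the support of $H$ is disjoint from $\partial\B\times N$;
\item the mod $2$ intersection number of $p$ with $N$ is $1$.
\end{enumerate}
The last condition makes sense because (1) and (3) give $p(\partial\B)\cap N=\emptyset$. We let $\cx(M,N,\omega)\in[0,\infty]$ be the supremum of the depths of crossing families.
\end{defn}

We can now state the main result.

\begin{thm}\label{thm:main}
The map $\cx$ has the following properties.
\begin{enumerate}
\item If $(M_0,N_0,\omega)$ has any relative embedding into $(M_1,N_1,\omega')$, then $\cx(M_0,N_0,\omega)\le\cx(M_1,N_1,\omega')$.
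\item $\cx(M,N,\alpha\omega)=|\alpha|\,\cx(M,N,\omega)$ for $\alpha\ne0$.
\item $\cx(B(1))=\cx(W(1))=\pi/2$.
\item For every bounded convex domain $D$ which meets $\R^{n,k}$,
\[
\cx(D)=c(D)=\inf_{v\in\partial\B}c_{HZ}\bigl(\{z\in D\mid\langle z,v\rangle>0\}\bigr),
\]
where $c_{HZ}$ is the ordinary Hofer-Zehnder capacity.
\end{enumerate}
\end{thm}

In particular, $\cx$ is a coisotropic capacity in the sense of \cite{LR} for all choices of equivalence relations at once. By \cite[Theorem 1.5]{JL1}, the number in (4) is the least positive action of a generalized leafwise chord on $\partial D$. For $a=(0,\dots,0,-|a|)$ with $|a|<1$ and $r=\sqrt{1-|a|^2}$, it is known \cite{LR,JL1} that
\begin{equation}\label{eq:ball}
c(B(a,1))=\arcsin(r)-r\sqrt{1-r^2}.
\end{equation}

\begin{cor}\label{cor:nonsqueezing}
Let $D$ and $D'$ be bounded convex domains which meet $\R^{n,k}$.
\begin{enumerate}
\item If $D$ has a relative embedding into $D'$, then $c(D)\le c(D')$.
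\item If $D$ has a relative embedding into $W(R)$, then $c(D)\le\frac\pi2R^2$. Conversely, if $c(D)<\frac\pi2R^2$, there is such an embedding, and it may be chosen to satisfy the leaf condition.
\item $B(a,1)$ has a relative embedding into $W(R)$ if and only if
\[
\arcsin(r)-r\sqrt{1-r^2}\le\frac\pi2R^2.
\]
\end{enumerate}
\end{cor}

\begin{rem}
Part (3) is \cite[Corollary 1.15]{LR} without the leaf condition. For $k=0$ that condition is empty. For $k=n-1$ one can avoid it by applying $c_{HZ}$ to the part of the ball which is sent into $\{y_n>0\}$. This argument is not available for $0<k<n-1$, since $\R^{n,k}$ no longer separates. For a general convex domain, we do not decide whether an embedding exists in the borderline case $c(D)=\frac\pi2R^2$.
\end{rem}

The next result constrains only the image of the coisotropic submanifold. It also shows that the leaf condition is a real restriction on an embedding.

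\begin{cor}\label{cor:leaves}
Let $k\ge1$, and let $D$ be a bounded convex domain which meets $\R^{n,k}$. Then $c(D)$ is the infimum of the numbers $A$ for which there is a relative embedding $\psi\colon D\to\R^{2n}$ with
\[
\psi(D^{n,k})\subset\{\pi(x_1^2+y_1^2)<A\}.
\]
For $D=B(1)$ this infimum is $\pi/2$, whereas it is $\pi$ if $\psi$ must satisfy the leaf condition.
\end{cor}

All of the upper bounds come from one energy-capacity inequality. For a compactly supported smooth $F\colon[0,1]\times\R^{2n}\to\R$, let $\|F\|=\int_0^1(\max F_t-\min F_t)\,dt$. For open $U\subset\R^{2n}$, set
\[
e(U)=\sup_{K\subset U\text{ compact}}\ \inf\bigl\{\|F\| \bigm| \phi_F^1(K)\cap(K^{n,k}+V_0)=\emptyset\bigr\}.
\]
Thus $K$ has to be moved off only those leaves which it meets.

\begin{thm}\label{thm:energy}
For every open $U\subset\R^{2n}$, we have $\cx(U)\le e(U)$ and $c(U)\le e(U)$.
\end{thm}

\begin{rem}
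For $k=0$, the bound on $c$ is the Euclidean form of an inequality in \cite{HLS}, attributed there to Lisi and Rieser. Theorem \ref{thm:energy} does not extend to arbitrary coisotropic submanifolds of $\R^{2n}$. Indeed, there are closed Lagrangians in $\R^6$ of infinite relative width \cite{DR}, and hence with $\cx=\infty$, while a bounded set can be moved off any compact set with bounded energy (see the proof of Lemma \ref{lem:energies}).
\end{rem}

\section{A capacity for arbitrary relative embeddings}

In this section we prove the first two parts of Theorem \ref{thm:main}, show that coarsening the relation in $c$ does not lead to such a theorem, and give the lower bound for convex domains.

\begin{lem}\label{lem:axioms}
The map $\cx$ satisfies parts (1) and (2) of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $\psi$ be a relative embedding and $(H,p)$ a crossing family in $M_0$. Extend $H_s\circ\psi^{-1}$ by zero to $M_1$, and replace $p$ by $\psi\circ p$. Conditions (1) and (2) of Definition \ref{def:crossing} persist because $\psi$ is a symplectomorphism onto an open set. Conditions (3) and (4) persist because $\psi^{-1}(N_1)=N_0$. For conformality, the vector field of $|\alpha|H_s$ with respect to $\alpha\omega$ is $\pm X_{H_s}$, so multiplication by $|\alpha|$ is a bijection between the crossing families for the two forms.
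\end{proof}

\begin{prop}\label{prop:trivial}
Let $k\ge1$, let $U\subset\R^{2n}$ be open, and let $\approx$ be the relation on $U^{n,k}$ with a single class. Then $c(U,U^{n,k},\omega_0,\approx)=0$.
\end{prop}

\begin{proof}
Let $H$ be as in Definition \ref{def:c} with $m>0$, extended by zero. For small $t>0$, the map $z\mapsto w=\frac12(z+\phi_H^t(z))$ is a diffeomorphism of $\R^{2n}$. The compactly supported form $\omega_0(\phi_H^t(z)-z,dw)$ is closed, since $\phi^t_H$ is symplectic, so it equals $dS_t$ for a compactly supported function $S_t(w)$. As $t\to0$ we have $S_t/t\to-H$ uniformly. Hence $S_t$ is positive somewhere on $\R^{n,k}$ when $t$ is small.

The maximum of $S_t$ on a leaf depends continuously on the leaf. Since $k\ge1$, some leaves miss the support of $S_t$. By Sard's theorem, there is a leaf on which the maximum is a regular value of $S_t$. At a point $w$ where this maximum is attained, $dS_t$ is non-zero and vanishes on $V_0$. So $\phi_H^t(z)-z$ is a non-zero vector in the symplectic complement of $V_0$, which is $\R^{n,k}$. Therefore $z$ and $\phi_H^t(z)$ are distinct points of $U^{n,k}$, and $H$ is not admissible.
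\end{proof}

The proof of \cite[Proposition 2.7]{LR} is phrased in terms of the return time to the whole submanifold. Proposition \ref{prop:trivial} shows that for $k\ge1$ the lower bound obtained there, which is correct for the leaf relation, does not hold for $\approx$.

We turn to convex domains. For a bounded convex set $K$ with non-empty interior and a piecewise smooth loop $\gamma$, put
\[
\A(\gamma)=\frac12\int\omega_0(\gamma,\dot\gamma)\,dt,\qquad
L_K(\gamma)=\int\sup_{z\in K}\omega_0(z,\dot\gamma)\,dt,\qquad
\ell(K)=\inf_{\A(\gamma)>0}\frac{L_K(\gamma)^2}{4\A(\gamma)}.
\]
The quantity $L_K(\gamma)$ is unchanged by translating $K$, and so it is non-negative. It is monotone in $K$ and linear under Minkowski combinations. Clarke's dual action principle \cite{Cl} and the computation of $c_{HZ}$ on convex sets in \cite{HZ} give $\ell(K)=c_{HZ}(K)$; see also \cite{AO,HK}. We need this identity only to express Theorem \ref{thm:main}(4) in terms of $c_{HZ}$.

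\begin{defn}
For a bounded convex domain $D$ which meets $\R^{n,k}$, and for $s\in\B$, let
\[
D_s=\{z\in D\mid\langle z,s\rangle>|s|-1\},\qquad \mu(D)=\inf_{v\in\partial\B}\ell(D_v).
\]
\end{defn}

Since $D_0=D$ and $D_s\supset D_{s/|s|}$ for $s\neq0$, we have $\ell(D_s)\ge\mu(D)$ for all $s\in\B$.

\begin{prop}\label{prop:lower}
We have $\cx(D)\ge\mu(D)$ and $c(D)\ge\mu(D)$.
\end{prop}

\begin{proof}
Fix $0<m<m'<\mu(D)$. Choose a smooth non-decreasing $f\colon[0,\infty)\to[-m,0]$ with $f=-m$ near $0$, $f=0$ on $[1,\infty)$ and $\max f'<m'$.

Call a compact convex body \emph{regular} if its boundary is smooth and positively curved. Given a regular body $K$ and an interior point $p$, let $q$ be the function which is homogeneous of degree $2$ about $p$ and equals $1$ on $\partial K$. Along a trajectory $\gamma$ of $q$ on $\partial K$, Euler's identity and convexity give
\begin{equation}\label{eq:euler}
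\omega_0(\gamma-p,\dot\gamma)=2=\sup_{z\in K}\omega_0(z-p,\dot\gamma).
\end{equation}
If $\gamma$ is periodic with period $T$, then $\A(\gamma)=T$ and $L_K(\gamma)=2T$, so $T\ge\ell(K)$. Also, a dilation about $p$ and a linear change of time turn a non-constant trajectory of $f(q)$ of duration $T$ into a trajectory of $q$ on $\partial K$ of duration at most $T\max f'$.

Each $D_s$ contains a regular body with $\ell>m'$, and this body lies in $D_{s'}$ for all $s'$ near $s$. So there are finitely many regular bodies $K^i$ with $\ell(K^i)>m'$, interior points $p^i$, and a smooth partition of unity $\chi_i$ on $\B$, such that $K^i\subset D_s$ whenever $\chi_i(s)>0$. Put
\[
K_s=\sum_i\chi_i(s)K^i\subset D_s,\qquad p(s)=\sum_i\chi_i(s)p^i.
\]
Support functions add, so $K_s$ is a smooth family of regular bodies. Since $L_{K_s}=\sum\chi_i(s)L_{K^i}$, we have $\ell(K_s)\ge m'$. (This is the Brunn-Minkowski inequality of \cite{AO}.) Let $q_s$ be associated with $K_s$ and $p(s)$, and let $H_s=f(q_s)$. Conditions (1) and (2) of Definition \ref{def:crossing} hold by the previous paragraph. For $|s|=1$ we have $\langle z,s\rangle>0$ on $K_s$. This gives (3). It also shows that the projection of $p$ to $W_0$ has degree one over the origin, which gives (4). Thus $\cx(D)\ge m$.

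For $c$, translate $D$ along $\R^{n,k}$ so that $0\in D$. Choose a regular $K\subset D$ which contains $\lambda D$, with $\lambda<1$ and $\lambda^2\mu(D)>m'$, and take $p=0$. Let $\gamma\colon[0,T]\to\partial K$, $T>0$, be a trajectory of $q$ with ends in $\R^{n,k}$ and $w=\gamma(0)-\gamma(T)\in V_0$. Close it up by a segment to a loop $\bar\gamma$, and choose $v\in\partial\B$ with $Jw=|w|v$. Then $\omega_0(z,w)=-|w|\langle z,v\rangle$ vanishes on the segment, and is non-positive on $K_v=K\cap\{\langle z,v\rangle>0\}$. By \eqref{eq:euler}, $\A(\bar\gamma)=T$ and $L_{K_v}(\bar\gamma)\le2T$. Hence $T\ge\ell(K_v)>m'$. It follows that $f(q)$ is admissible, and $c(D)\ge m$.
\end{proof}

\section{An upper bound for $\cx(U)$}

In this section we prove Theorem \ref{thm:energy}, writing $N=\R^{n,k}$. The argument is a parametrized form of the linking argument of Hofer and Zehnder \cite[Chapter 3]{HZ}, and displacement enters as in \cite{Ho,Vi}. We treat periodic orbits and leafwise chords together. The former are the critical points of the action on the loop space, and the latter are its critical points on a subspace of codimension $d$. This description of chords by a Lagrange multiplier is adapted from Albers and Frauenfelder \cite{AF}. The $d$ parameters of a crossing family will make up for the codimension.

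\subsection{The loop space}

Let $E=H^{1/2}(\R/\Z,\R^{2n})$. It embeds continuously in $L^3$, and the inclusion $\iota\colon E\to L^2$ is compact \cite[Sections 3.3, 3.4]{HZ}. Fix smooth functions $\beta,\rho\ge0$ of integral $1$, supported in $(0,\frac13)$ and $(\frac23,1)$ respectively.

For $x=\sum_{j\in\Z}e^{2\pi jJt}\hat x_j\in E$, let $x^0=\int_0^1\rho x\,dt$. Let $x^\pm$ be the sum of the terms with $\pm j>0$, shifted by a constant so that $\int_0^1\rho x^\pm dt=0$. Then $x=x^-+x^0+x^+$. The Hilbert norm
\[
\|x\|^2=|x^0|^2+2\pi\sum_j|j|\,|\hat x_j|^2
\]
is equivalent to the usual one. For this norm the splitting $E=E^-\oplus\R^{2n}\oplus E^+$ is orthogonal, and $\A$ extends to $E$ as
\[
\A(x)=\tfrac12\|x^+\|^2-\tfrac12\|x^-\|^2.
\]
Let $Q$ be the orthogonal projection of $E$ onto $W_0\subset\R^{2n}$, and let
\[
E_N=\ker Q=E^-\oplus N\oplus E^+.
\]

\subsection{The action and its critical points}

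For a smooth function $G$ with compact support in $(0,\frac23)\times\R^{2n}$, set
\[
\Phi_G(x)=\A(x)-\int_0^1G(t,x(t))\,dt.
\]
This is a $C^1$ function on $E$, with
\[
\nabla\Phi_G(x)=x^+-x^-+\kappa_G(x),\qquad\kappa_G(x)=-\iota^*\bigl(\nabla G(\cdot,x)\bigr).
\]
Since $\nabla G$ is bounded and Lipschitz, $\kappa_G$ is Lipschitz and its whole range is relatively compact. Both statements hold uniformly in a \emph{compact family}, by which we mean a smooth family of such functions, parametrized by $\B$ or $[0,1]$, with supports in a fixed compact set.

\begin{lem}\label{lem:critical}
The critical points of $\Phi_G$ are the $1$-periodic orbits of $G$. If $x$ is a critical point of $\Phi_G|_{E_N}$, then $x$ is smooth, the point $z=x(0)$ lies in $N$, $\phi_G^1(z)\in z+V_0$, and
\begin{equation}\label{eq:chord}
x(t)=\phi_G^t(z)+\bigl(z-\phi_G^1(z)\bigr)\int_0^t\rho.
\end{equation}
The critical values of $\Phi_G|_{E_N}$ form a set of measure zero.
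\end{lem}

\begin{proof}
For $w\in W_0$, the equation $\nabla\Phi_G(x)=w$ says that
\[
\dot x=J\nabla G(t,x)+\rho(t)Jw
\]
in the sense of distributions, and its solutions are smooth. The case $w=0$ is the first statement. A critical point on $E_N$ solves this equation for some $w$. On $[\frac23,1]$ it moves parallel to $Jw\in V_0$, so its $W_0$ component is constant there. That constant is $Qx=0$. This gives the second statement.

For any $z\in N$, the right side of \eqref{eq:chord} defines a smooth loop $x_z$. The function $z\mapsto\Phi_G(x_z-Qx_z)$ is smooth on $N$, and by the chain rule its critical values include those of $\Phi_G|_{E_N}$. Sard's theorem gives the last statement. (This standard argument goes back to Sikorav.)
\end{proof}

\begin{lem}\label{lem:PS}
Let $G_i$ be members of a compact family, and let $x_i\in E$ satisfy $\Phi_{G_i}(x_i)\ge b>0$ and $(\nabla\Phi_{G_i}(x_i))^\pm\to0$. Then $(x_i)$ has a convergent subsequence.
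\end{lem}

\begin{proof}
After passing to a subsequence, $\kappa_{G_i}(x_i)$ converges, and hence so do $x_i^\pm$. It remains to exclude $|x_i^0|\to\infty$. In that case, since $x_i-x_i^0$ is bounded in $L^2$, the time which $x_i$ spends in any fixed compact set tends to zero. Then $\int G_i(t,x_i)\,dt\to0$ and $\kappa_{G_i}(x_i)\to0$. So $x_i^\pm\to0$ and $\Phi_{G_i}(x_i)\to0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:flow}
Let $\kappa(s,t,x)$ be a continuous map into $E$ which is uniformly Lipschitz in $x$ and has relatively compact range, and let $\lambda\in\R$. The equation $\dot x=\lambda(x^+-x^-)+\kappa(s,t,x)$ has a global flow of the form
\[
x\mapsto e^{\lambda t}x^++x^0+e^{-\lambda t}x^-+\mathcal K(s,t,x),
\]
where $\mathcal K$ is continuous and has relatively compact range for $t$ in a bounded interval. The same holds in $E_N$.
\end{lem}

\begin{proof}
Global existence and continuity follow from the Lipschitz bound. Variation of constants expresses $\mathcal K$ as the integral of a function with values in a fixed compact set, and the closed convex hull of a compact set is compact.
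\end{proof}

\subsection{Two deformations}

Fix a crossing family $(H,p)$ of depth $m$ in $U$, extended by zero to $\R^{2n}$, and write $\Phi_s=\Phi_{\beta H_s}$. We first push a family of small balls upward.

\begin{lem}\label{lem:up}
There are $\eps,T>0$ and a continuous map $\tau_t(s,\xi)\in E$, defined for $t\in[0,T]$, $s\in\B$ and $\xi\in E^+$ with $\|\xi\|\le\eps$, such that
\begin{enumerate}
\item $\tau_0(s,\xi)=p(s)+\xi$, and $\tau_t(s,\xi)-e^t\xi$ has relatively compact range;
\item $\Phi_s(\tau_t(s,\xi))\ge m$;
\item if $\|\xi\|=\eps$, then $\Phi_s(\tau_t(s,\xi))>m$ and $\Phi_s(\tau_T(s,\xi))\ge2m$;
\item if $s\in\partial\B$, then $\tau_t(s,\xi)\notin E_N$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H=-m$ near the graph of $p$, there is a constant $C$ with $0\le H_s(p(s)+z)+m\le C|z|^3$ for all $s$ and $z$. By the embedding $E\subset L^3$, we can choose $\eps>0$ so that
\begin{equation}\label{eq:small}
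\Phi_s(p(s)+\xi)\ge m+\tfrac14\|\xi\|^2\qquad\text{for }\xi\in E^+,\ \|\xi\|\le\eps.
\end{equation}
Consider the vector fields
\[
Z_s=(1-Q)\nabla\Phi_s+\chi_s\,Q\nabla\Phi_s,\qquad\chi_s(x)=\min\{1,\,1-|s|+|Qx|\}.
\]
The map $Q\nabla\Phi_s=Q\kappa_{\beta H_s}$ is bounded and Lipschitz, so Lemma \ref{lem:flow} applies with $\lambda=1$. Let $\tau_t(s,\xi)$ be the image of $p(s)+\xi$ under the time $t$ flow of $Z_s$. Then (1) holds. Since $0\le\chi_s\le1$,
\begin{equation}\label{eq:increase}
d\Phi_s(Z_s)\ge\|Z_s\|^2.
\end{equation}
Together with \eqref{eq:small}, this gives (2) and the first half of (3). If $|s|=1$, then $Z_s$ is tangent to $E_N$, so its flow preserves both $E_N$ and the complement of $E_N$. As $p(s)\notin N$, this gives (4).

We claim that $\Phi_s(x)\le m$ whenever $Z_s(x)=0$. If $\chi_s(x)>0$, then $x$ is a $1$-periodic orbit of $\beta H_s$. By Definition \ref{def:crossing}(2) it is constant, so $\Phi_s(x)=-H_s(x)\le m$. If $\chi_s(x)=0$, then $|s|=1$ and $x$ is a critical point of $\Phi_s|_{E_N}$. By Lemma \ref{lem:critical}, $x(0)$ lies in $N$, and hence outside the support of $H_s$. So $x$ is constant by \eqref{eq:chord}, and $\Phi_s(x)=0$.

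The claim and Lemma \ref{lem:PS} give $\delta>0$, independent of $s$, such that $\|Z_s\|\ge\delta$ on $\{\Phi_s\ge m+\eps^2/4\}$. By \eqref{eq:increase}, the second half of (3) holds with $T=m/\delta^2$.
\end{proof}

Next we use a displacing Hamiltonian to push $E^-\oplus N$ downward inside $E_N$.

\begin{lem}\label{lem:down}
Suppose that $e(U)<m$. Then there are $\lambda>0$ and a continuous map $\vartheta_u(\eta)\in E_N$, defined for $u\in[0,1]$ and $\eta\in E^-\oplus N$, such that
\begin{enumerate}
\item $\vartheta_0(\eta)=\eta$, and $\vartheta_u(\eta)-e^{\lambda u}\eta^--\eta^0$ has relatively compact range;
\item $\Phi_s(\vartheta_u(\eta))<(2-u)m$ for all $s\in\B$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth $G\colon\R^{2n}\to[-m,0]$, with compact support $K\subset U$, such that $G\le H_s$ for all $s$. Choose $F$ with $\|F\|<m$ and $\phi_F^1(K)\cap(K^{n,k}+V_0)=\emptyset$. After reparametrizing time, we may assume that $F$ is supported in $(\frac13,\frac23)\times\R^{2n}$. The numbers $F_+=\int\max F_t\,dt$ and $F_-=-\int\min F_t\,dt$ are non-negative, and $F_++F_-<m$. Put
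\[
\Psi_u=\Phi_{u\beta G+F}|_{E_N}.
\]

Let $x$ be a critical point of $\Psi_u$, and let $z=x(0)\in N$. By Lemma \ref{lem:critical}, $\phi_F^1(\phi_G^u(z))\in z+V_0$. Since $\phi_G^u$ preserves $K$, the choice of $F$ forces $z\notin K$. So $x$ rests outside $K$ during $[0,\frac13]$, and $x$ is a critical point of $\Psi_0$ with $\Psi_0(x)=\Psi_u(x)$.

By Lemma \ref{lem:critical}, there is therefore a number $b\in(F_-,m-F_+)$ which is a regular value of every $\Psi_u$. By Lemma \ref{lem:PS}, there is $\delta>0$, independent of $u$, such that $\|\nabla\Psi_u\|\ge\delta$ on $\{\Psi_u=b\}$. Take $\lambda>m/\delta^2$, and let $\vartheta_u(\eta)$ solve
\[
\frac{d}{du}\vartheta_u=-\lambda\nabla\Psi_u(\vartheta_u),\qquad\vartheta_0=\eta.
\]
Then (1) follows from Lemma \ref{lem:flow}. We have $\Psi_0(\eta)\le F_-<b$. Whenever $\Psi_u(\vartheta_u)=b$, its derivative in $u$ is at most $m-\lambda\delta^2<0$. Hence $\Psi_u(\vartheta_u)<b$ for all $u$. Finally, at the point $\vartheta_u(\eta)$,
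\[
\Phi_s\le\Phi_{\beta G}\le\Phi_{u\beta G}+(1-u)m\le\Psi_u+F_++(1-u)m<(2-u)m.\qedhere
\]
\end{proof}

\subsection{Existence of an intersection point}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Suppose that $U$ carries a crossing family of depth $m>e(U)$. We will find a solution of
\begin{equation}\label{eq:meet}
\tau_T(s,\xi)=\vartheta_1(\eta).
\end{equation}
This is a contradiction, since $\Phi_s\ge m$ on the left side and $\Phi_s<m$ on the right side.

Regard $(\xi,\eta,s)$ as the point $\xi+\eta+s$ of $E=E^+\oplus(E^-\oplus N)\oplus W_0$. Let $\Lambda_{t,u}$ be the automorphism of $E$ which multiplies $E^+$, $E^-$, $N$, $W_0$ by $e^{-t}$, $-e^{-\lambda u}$, $-1$, $1$ respectively, and set
\[
h_{t,u}(\xi,\eta,s)=\Lambda_{t,u}\bigl(\tau_t(s,\xi)-\vartheta_u(\eta)\bigr).
\]
By the first parts of Lemmas \ref{lem:up} and \ref{lem:down}, the maps $h_{t,u}-\mathrm{Id}$ take values in a fixed compact set. In particular, there is a constant $C$ such that all zeros of all $h_{t,u}$ have $\|\eta\|<C$. Let
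\[
\Omega=\{\|\xi\|<\eps,\ \|\eta\|<C,\ |s|<1\}.
\]

Move $(t,u)$ along segments from $(0,0)$ to $(T,0)$, and then to $(T,1)$. We check that no zero appears on $\partial\Omega$. If $|s|=1$, then $\tau_t(s,\xi)\notin E_N$, while $\vartheta_u(\eta)\in E_N$. If $\|\xi\|=\eps$, then
\[
\Phi_s(\tau_t(s,\xi))>m\ge\Phi_s(\eta),\qquad
\Phi_s(\tau_T(s,\xi))\ge2m>\Phi_s(\vartheta_u(\eta)),
\]
which excludes zeros on the first and second segments respectively.

The Leray-Schauder degree $\deg(h_{t,u},\Omega,0)$ is therefore constant along this path; see \cite[Section 8]{De}. At the starting point,
\[
h_{0,0}(\xi,\eta,s)=\xi+\bigl(\eta-(1-Q)p(s)\bigr)+Qp(s).
\]
Shrinking the term $(1-Q)p(s)$ to zero shows that the degree is the Brouwer degree of $Qp\colon\B\to W_0$ over the origin. It is odd by Definition \ref{def:crossing}(4). So \eqref{eq:meet} has a solution, and $\cx(U)\le e(U)$.

Now let $H\colon U\to[-m,0]$ be admissible for $c(U)$, with $H=-m$ near $p\in N$. By Lemma \ref{lem:critical}, the critical points of $\Phi_{\beta H}|_{E_N}$ are constant loops, so its critical values are at most $m$. We repeat the argument inside $E_N$, without the parameter $s$, and with the gradient of $\Phi_{\beta H}|_{E_N}$ in place of $Z_s$. Parts (1)--(3) of Lemma \ref{lem:up} and all of Lemma \ref{lem:down} hold with the same proofs, and part (4) is not needed. The initial map is $(\xi,\eta)\mapsto\xi+\eta-p$, which has degree one. Hence $m\le e(U)$.
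\end{proof}

We will apply the theorem to $W(R)$ and, for $k\ge1$, to
\[
P(A)=\R^{2n}\setminus\{z\in N\mid\pi(x_1^2+y_1^2)\ge A\}.
\]

\begin{lem}\label{lem:energies}
We have $e(W(R))\le\frac\pi2R^2$ and $e(P(A))\le A$.
\end{lem}

\begin{proof}
An autonomous Hamiltonian with complete flow and values in $[0,C]$ can be cut off outside the trajectories of a given compact set, and then has norm at most $C$. So we need not insist on compact support.

Given $\eps>0$, choose a smooth $f\colon\R\to[0,\frac\pi2R^2+\eps]$ with $f'\le0$ everywhere and $f'(x)\le-\sqrt{R^2-x^2}$ for $|x|\le R$. The time one map of $f(x_n)$ adds $f'(x_n)$ to $y_n$. It sends $W(R)$ into $\{y_n<0\}$, which is disjoint from $N$.

Let $K\subset P(A)$ be compact, and let $K_1$ be its projection to the $z_1$ plane. The set $K^{n,k}+V_0$ projects into a closed disk $\Delta$ of area less than $A$. After an area preserving diffeomorphism of this plane, $\Delta\subset(0,1)\times(0,A)$. After a second one, of the form $(x,y)\mapsto(X(x),y/X'(x))$ and equal to the identity on $\Delta$, we also have $K_1\subset\{x<1\}$. In these coordinates, take a Hamiltonian $f(y)$ with values in $[0,A]$ and with $f'=1$ on the horizontal lines which meet $\Delta$. Its time one map preserves $y$, and subtracts $1$ from $x$ on those lines. It therefore moves $K_1$ off $\Delta$.
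\end{proof}

\section{Relative embeddings of convex domains}

It remains to show that the bounds of the last two sections meet on convex domains. Let
\[
S(A)=\{z\in\R^{2n}\mid0<x_n<1,\ y_n<A\}.
\]
For $A=\frac\pi2R^2$, let $X\colon(0,1)\to(-R,R)$ be the inverse of $u\mapsto A^{-1}\int_{-R}^u\sqrt{R^2-t^2}\,dt$. Then
\begin{equation}\label{eq:SW}
(x_n,y_n)\mapsto\bigl(X(x_n),\,y_n/X'(x_n)\bigr)
\end{equation}
defines a relative embedding of $S(A)$ into $W(R)$ which satisfies the leaf condition.

\begin{prop}\label{prop:embedding}
Let $D$ be a bounded convex domain which meets $\R^{n,k}$, and let $A>\mu(D)$. Then there is a relative embedding of $D$ into $S(A)$ which has bounded image and satisfies the leaf condition.
\end{prop}

In $\R^4$, and without a coisotropic constraint, optimal embeddings of convex domains into cylinders were obtained from global surfaces of section by Abbondandolo, Edtmair and Kang \cite{AEK}. The construction below is elementary. Its first step, reordering the edges of a polygon, is a device taken from Haim-Kislev \cite{HK}.

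An element of $O(d)$, acting at once on $(x_{k+1},\dots,x_n)$ and $(y_{k+1},\dots,y_n)$, is symplectic and preserves every leaf of $\R^{n,k}$. We may therefore assume that $K=\overline D\cap\{y_n\ge0\}$ satisfies $\ell(K)<A$.

\begin{lem}\label{lem:polygon}
There are $r\ge2$, vectors $\gamma_1,\dots,\gamma_r$, affine functions $\sigma_j$ with $d\sigma_j=\omega_0(\gamma_j,\cdot)$, and numbers $\delta_2,\dots,\delta_r>0$, such that, with $\omega_{ij}=\omega_0(\gamma_i,\gamma_j)$,
\begin{enumerate}
\item $\omega_{ij}>0$ for $i<j$;
\item $\sigma_1$ is a positive multiple of $y_n$, and so $\gamma_1$ is parallel to the $x_n$ axis;
\item on $K$ we have $\sigma_r\le0$, and $\sigma_{j-1}\le\sigma_j+\delta_j$ for $2\le j\le r$;
\item $\sum_{j=2}^r\delta_j^2/(2\omega_{j-1,j})<A$.
\end{enumerate}
\end{lem}

\begin{proof}
By approximation, there is a closed polygon with $L_K^2<4A\A$. This inequality survives small changes of the edge vectors. So we may insert a short edge $v_1$ in the positive $x_n$ direction, subtracting $v_1$ from another edge. We then perturb the edges other than $v_1$, keeping their sum, so that for every partition of the edges into three non-empty sets, with sums $u,u',u''$, we have $\omega_0(u,u')\ne0$. This is possible because each of these finitely many conditions fails only on a proper algebraic subset.

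Reordering the edges does not change $L=L_K$. Choose an order which maximizes $\A$. A cyclic permutation does not change $\A$, so we may take the order to be $v_1,\dots,v_{r+1}$, with the short edge first. Let $\gamma_j=v_1+\dots+v_j$. Then
\[
2\A=\sum_{i<j}\omega_0(v_i,v_j)=\sum_{j=2}^r\omega_{j-1,j}.
\]
For $i<j\le r$, exchanging the blocks $v_1,\dots,v_i$ and $v_{i+1},\dots,v_j$ changes $\A$ by $-\omega_{ij}$. This number is non-zero by the perturbation, and so maximality gives (1).

The affine functions $G_j(z)=\sup_K\omega_0(\cdot,v_j)-\omega_0(z,v_j)$ are non-negative on $K$, their sum is $L$, and $G_1=|v_1|y_n$. Put
\[
\delta_j=\frac{L\,\omega_{j-1,j}}{2\A},\qquad\sigma_j=G_1+\dots+G_j-(\delta_2+\dots+\delta_j).
\]
Then $\sigma_1=G_1$, $\sigma_r=-G_{r+1}$ and $\sigma_j+\delta_j-\sigma_{j-1}=G_j$, which gives (2) and (3). The sum in (4) equals $L^2/(4\A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embedding}]
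We construct symplectic coordinates $(\zeta,T,\theta)$ on $\R^{2n}$, and then estimate the area of the shadow of $K$ in the $(T,\theta)$ plane. Let $\nu=\min_{i<j}\omega_{ij}$, and choose $C$ with $|\sigma_j|<C/2$ on $\overline D$ for all $j$. Let $\eps>0$ be small. The constants in $O(\eps)$ below depend only on $C$ and the data of Lemma \ref{lem:polygon}.

\smallskip
\emph{The coordinates.} Choose a smooth $f\colon\R\to\R$ such that $f(\sigma)=\sigma$ for $\sigma\le0$, $1\le f'\le1/\eps$ everywhere, and $f'=1/\eps$ wherever $f\ge\eps$. Let $\min_\eps$ be the convolution of $\min\colon\R^r\to\R$ with an even smooth probability density supported in $[-\eps,\eps]^r$. Define functions on $\R^{2n}$ by
\[
\theta_j=(j-1)C+f(\sigma_j),\qquad\theta=\min\nolimits_\eps(\theta_1,\dots,\theta_r),\qquad\lambda_j=(\partial_j\min\nolimits_\eps)(\theta_1,\dots,\theta_r).
\]
Then $\lambda_j\ge0$, $\sum\lambda_j=1$, and
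\begin{equation}\label{eq:min}
\min_j\theta_j-\eps\le\theta\le\min_j\theta_j,\qquad\lambda_j=0\ \text{ wherever }\ \theta_j>\theta+3\eps.
\end{equation}
Moreover, $\theta=\theta_1$ wherever all the other $\theta_j$ exceed $\theta_1+2\eps$.

Put $w_j=\lambda_jf'(\sigma_j)$ and $Y=\sum w_j\gamma_j$. This vector field is bounded and satisfies $\omega_0(Y,\cdot)=d\theta$, so its flow is complete and preserves $\omega_0$ and $\theta$. With $u=\gamma_r-\gamma_1$,
\begin{equation}\label{eq:speed}
d(\sigma_1-\sigma_r)(Y)=d\theta(u)=\sum_jw_j(\omega_{1j}+\omega_{jr})\ge\nu\sum_jw_j\ge\nu.
\end{equation}
Hence each orbit of $Y$ crosses the hyperplane $\Sigma=\{\sigma_1-\sigma_r=-C\}$ exactly once, and transversally. Let $T(z)$ be the time which the flow takes from $\Sigma$ to $z$.

The kernel of $\omega_0|_\Sigma$ is spanned by $u$. Since $\omega_{1r}\neq0$, the vector $u$ is transverse to $\{y_n=0\}$, and $\gamma_1$ is transverse to $\Sigma$. So there is a unique affine map $\zeta\colon\Sigma\to\R^{2n-2}$ which is constant along $u$ and equals $(z_1,\dots,z_{n-1})$ on $\Sigma\cap\{y_n=0\}$. It is onto, and $\zeta^*\omega_0=\omega_0|_\Sigma$. By \eqref{eq:speed}, $(\zeta,\theta)\colon\Sigma\to\R^{2n-2}\times\R$ is a diffeomorphism. Extend $\zeta$ to be constant along the orbits of $Y$. Then $(\zeta,T,\theta)$ is a diffeomorphism of $\R^{2n}$, and
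\[
\omega_0=\zeta^*\omega_0+dT\wedge d\theta.
\]
Indeed, both sides are invariant under $Y$, have contraction $d\theta$ with $Y$, and have the same restriction to $\Sigma$.

\smallskip
\emph{The hyperplane $\{y_n=0\}$.} For $z\in\overline D$, let $\Gamma_z$ be the arc of orbit from $\Sigma$ to $z$. By \eqref{eq:speed},
\begin{equation}\label{eq:crude}
0<T(z)\le\int_{\Gamma_z}\sum_jw_j\,dt\le2C/\nu.
\end{equation}
We claim that
\begin{equation}\label{eq:future}
\text{if }\theta(z)\le(j-1)C,\text{ then }\lambda_i=0\text{ on }\Gamma_z\text{ for all }i>j.
\end{equation}
At $z$ we have $\theta_i>(j-1)C+C/2>\theta+3\eps$ for all $i>j$. Wherever the inequalities $\theta_i>\theta+3\eps$, $i>j$, all hold, \eqref{eq:min} gives $d\sigma_i(Y)=-\sum_{l\le j}w_l\omega_{li}<0$ for these $i$. So the inequalities persist as we flow backward from $z$, which proves \eqref{eq:future}.

On $\overline D$ we have $\theta_j>C/2$ for $j\ge2$. So at each point of $\overline D$, either $\theta=\theta_1$, or both $\theta$ and $\theta_1$ are positive. Thus $\theta$ has the same sign as $y_n$ on $\overline D$. If $z\in\overline D$ and $y_n=0$, then \eqref{eq:future} with $j=1$ shows that $\Gamma_z$ is parallel to the $x_n$ axis. Consequently
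\begin{equation}\label{eq:zeta}
\zeta=(z_1,\dots,z_{n-1})\qquad\text{on }\overline D\cap\{y_n=0\}=\overline D\cap\{\theta=0\}.
\end{equation}

\smallskip
\emph{The area estimate.} On $K$ we have $0\le\theta\le\theta_r\le(r-1)C$. Let $z\in K$, and suppose that $\theta(z)=(j-1)C+b$, with $2\le j\le r$ and $-C+\eps\le b\le-3\eps$. We will show that
\begin{equation}\label{eq:time}
T(z)\le\frac{\max\{b+\delta_j,0\}}{\omega_{j-1,j}}+O(\eps).
\end{equation}
By \eqref{eq:future}, $T(z)=\int_{\Gamma_z}\sum_{i\le j}\lambda_i\,dt$. For $i<j$, the inequality $\theta_i\ge\theta$ gives $f(\sigma_i)\ge\eps$ along $\Gamma_z$. Hence $\sigma_i>0$ and $\lambda_i=\eps w_i$ there, and by \eqref{eq:crude} these indices contribute $O(\eps)$ to $T(z)$.

For the index $j$, note that along $\Gamma_z$
\begin{equation}\label{eq:descent}
\sigma_j\ge b,\qquad d\sigma_j(Y)=-\sum_{i<j}w_i\omega_{ij}\le0.
\end{equation}
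So the set $I\subset\Gamma_z$ on which $\sigma_j\le b+3\eps$ is either empty or an arc ending at $z$. Outside $I$ we have $\lambda_j=0$ by \eqref{eq:min}, and we may assume that $I$ is not empty. On $I$ we have $\sigma_j\le0$, so $w_j=\lambda_j$. Integrating \eqref{eq:descent} over $I$ gives $\int_I\sum_{i<j}w_i\,dt\le3\eps/\nu$. It follows that the increment of $\sigma_{j-1}$ along $I$ is
\[
\omega_{j-1,j}\int_I\lambda_j\,dt+O(\eps).
\]
On the other hand, $\sigma_{j-1}$ is positive at the start of $I$, and $\sigma_{j-1}(z)\le b+3\eps+\delta_j$ by Lemma \ref{lem:polygon}(3). This proves \eqref{eq:time}.

The values of $\theta$ in $[0,(r-1)C]$ which are not covered by \eqref{eq:time} form finitely many intervals of total length $O(\eps)$. For these values, and for negative ones, we use \eqref{eq:crude}. The integral over $b\le0$ of the first term in \eqref{eq:time} is $\delta_j^2/(2\omega_{j-1,j})$. By Lemma \ref{lem:polygon}(4), for small $\eps$ there is therefore a smooth $g\colon\R\to(0,\infty)$ with
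\[
0<T<g(\theta)\ \text{ on }\overline D,\qquad\int_0^{(r-1)C}g<A.
\]
The map
\[
\psi=\Bigl(\zeta,\ \frac{T}{g(\theta)},\ \int_0^\theta g\Bigr),
\]
whose last two components are the new $x_n$ and $y_n$, is a symplectic embedding which sends $\overline D$ into $S(A)$. By \eqref{eq:zeta}, a point $z\in D$ is sent to $\R^{n,k}$ exactly when it lies in $\R^{n,k}$, and then its coordinates $z_1,\dots,z_k$ are unchanged. So $\psi|_D$ is a relative embedding which satisfies the leaf condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Lemma \ref{lem:axioms}. By Theorem \ref{thm:energy} and Lemma \ref{lem:energies}, both $\cx(W(R))$ and $c(W(R))$ are at most $\frac\pi2R^2$. If $\frac\pi2R^2>\mu(D)$, then Proposition \ref{prop:embedding} and \eqref{eq:SW} give a relative embedding of $D$ into $W(R)$ which satisfies the leaf condition. Both capacities are monotone under such an embedding, so $\cx(D)$ and $c(D)$ are at most $\mu(D)$. With Proposition \ref{prop:lower}, this proves (4). Finally, \eqref{eq:ball} gives
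\[
\frac\pi2=c(B(1))=\cx(B(1))\le\cx(W(1))\le\frac\pi2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonsqueezing}]
The obstructions follow from Theorem \ref{thm:main} and \eqref{eq:ball}, and the embedding in (2) has just been constructed. It remains to construct the embedding in (3), including the case of equality.

The ball $B(a,1)$ projects to a unit disk in the $z_n$ plane. The part of this disk above the $x_n$ axis has area $A=\arcsin(r)-r\sqrt{1-r^2}$. Let $g(y)$ be the length of its horizontal chord at height $y$. Then
\[
(x_n,y_n)\mapsto\Bigl(\frac12+\frac{x_n}{g(y_n)},\ \int_0^{y_n}g\Bigr)
\]
defines a relative embedding of $B(a,1)$ into $S(A)$. If $A\le\frac\pi2R^2$, we compose it with \eqref{eq:SW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:leaves}]
A map $\psi$ as in the statement is a relative embedding of $D$ into $P(A)$. By Theorems \ref{thm:main} and \ref{thm:energy} and Lemma \ref{lem:energies},
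\[
c(D)=\cx(D)\le\cx(P(A))\le A.
\]

For the converse we use a form of symplectic wrapping \cite{Tr}. Let $A>c(D)$ and $\eta>0$. By Proposition \ref{prop:embedding}, $D$ has a relative embedding onto a bounded open set $U\subset S(A)$. After rescaling $x_1$ and $y_1$ by inverse factors, we may assume that $|y_1|<\eta$ on $U$. Identify the $z_1$ plane with $\mathbb C$, and define a map on $U$ by
\[
z_1\mapsto\sqrt{\frac{y_1-y_n+A+\eta}{\pi}}\;e^{-2\pi ix_1},\qquad(x_n,y_n)\mapsto(x_n+x_1,\,y_n),
\]
leaving the other coordinates fixed. It is symplectic, since
\[
dx_1\wedge d(y_1-y_n)+d(x_n+x_1)\wedge dy_n=dx_1\wedge dy_1+dx_n\wedge dy_n.
\]
If two points have the same image, their $x_1$ coordinates differ by an integer, and their $x_n$ coordinates differ by the opposite integer. As $0<x_n<1$ on $U$, this integer is zero, and the points coincide. The map preserves $y_{k+1},\dots,y_n$, so it is a relative embedding. It sends $U^{n,k}$ into $\{\pi|z_1|^2<A+2\eta\}$. Hence the infimum is $c(D)$.

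Finally, suppose that $D=B(1)$ and that $\psi$ satisfies the leaf condition. Then the induced map of leaf spaces is a symplectic embedding of the unit ball of $\R^{2k}$ into $\{\pi|z_1|^2<A\}\subset\R^{2k}$. So $A\ge\pi$ by Gromov's theorem \cite{Gr}, and the inclusion attains this value.
\end{proof}

\end{document}
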